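\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Order-preserving braids and generic triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Johnson and Le: a braid whose reduced Burau eigenvalues are all positive Puiseux series preserves a bi-order on the free group. We represent the free group by generic triangular matrices. The braid acts on their entries by a triangular substitution, and this substitution preserves the sign of every polynomial. The same argument proves the criterion of Perron and Rolfsen.
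\end{abstract}

\maketitle

\section{Introduction}

A \emph{bi-order} on a group $G$ is a strict total order $\prec$ such that $g\prec h$ implies $ugv\prec uhv$ for all $u,v\in G$. An automorphism $\varphi$ of $G$ is \emph{order-preserving} if there is a bi-order for which $g\prec h$ implies $\varphi(g)\prec\varphi(h)$. Throughout, $F$ is the free group on $x_1,\dots,x_n$. The braid group $B_n$ acts on $F$ by the Artin action, recalled in \eqref{eq:Artin}, and a braid is called order-preserving if its automorphism is. Kin and Rolfsen \cite{KR18} observed that this happens exactly when the link formed by the closed braid and its axis has a bi-orderable group.

Two sufficient conditions are known in terms of positive eigenvalues. The first is due to Perron and Rolfsen.

\begin{thm}[{\cite[Theorem 2.6]{PR03}}]\label{thm:PR}
An automorphism of $F$ is order-preserving if its eigenvalues on $H_1(F;\R)$ are all real and positive.
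\end{thm}

A braid acts on $H_1(F;\R)$ by a permutation matrix, so among braids this applies only to the pure ones. Johnson and Le \cite{JL25} found a criterion that uses the reduced Burau representation $\rho\colon B_n\to\GL_{n-1}(\Z[t^{\pm1}])$ instead. Let $\E$ be the ordered field of real Puiseux series in $t$. We say that a square matrix over $\E$ has \emph{positive spectrum} if its characteristic polynomial splits over $\E$ and all of its roots are positive. The purpose of this article is to give a simpler proof of their main theorem.

\begin{thm}[Johnson--Le \cite{JL25}]\label{thm:JL}
Let $\beta\in B_n$. If $\rho(\beta)$ has positive spectrum, then $\beta$ is order-preserving.
\end{thm}

With this theorem they produced order-preserving braids that permute their strands in a single cycle, which settled a question from \cite{KR18}.

It takes no more work to prove both theorems together. Given a homomorphism $\mu\colon F\to\Z$ and an automorphism $\varphi$ with $\mu\circ\varphi=\mu$, let $J_\varphi(t)$ be the Fox Jacobian of $\varphi$ evaluated at $x_i\mapsto t^{\mu(x_i)}$. We define this matrix from scratch in Section~\ref{sec:Burau}. For $\mu=0$ it is the action on $H_1(F;\Z)$. For a braid, with $\mu$ the exponent sum, it is the unreduced Burau matrix.

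\begin{thm}\label{thm:general}
Let $\varphi\in\Aut(F)$ and let $\mu\colon F\to\Z$ be a homomorphism with $\mu\circ\varphi=\mu$. If $J_\varphi(t)$ has positive spectrum, then $\varphi$ is order-preserving.
\end{thm}

Johnson and Le already point out the extension to other classes $\mu$ in \cite[Section 6]{JL25}, so our contribution is the proof. Their argument develops the method of \cite{PR03} and of Cai, Clay and Rolfsen \cite{CCR24}. It passes to the infinitely generated free group $K=\ker\mu$ and uses Fox's results on the augmentation ideal to embed the lower central quotients of $K$ in tensor powers of $H_1(K)$. It then orders the rings $\E\otimes_\R\dots\otimes_\R\E$, extends scalars to their fields of fractions, orders each lower central quotient, and assembles these orders into one on $K$ and finally one on $F$.

None of these steps occurs below. We embed $F$ in a group of triangular matrices over one polynomial ring, and we compare two matrices at the first entry where they differ. The only theorem we use without proof is that a matrix whose characteristic polynomial splits can be triangularized.

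Several ingredients are classical, although we prove what we need. Ordering a group by embedding it in infinite triangular matrices with indeterminate entries is the method of Vinogradov \cite{Vin49}, who credits the matrix technique to Mal'cev. The related matrix construction of Bergman \cite{Ber90} was used by Rolfsen \cite{Rol18} to obtain invariant orders on free products. Our proof of faithfulness adapts Magnus's argument for his power series embedding \cite{Mag35}. The $2\times2$ matrices of Section~\ref{sec:Burau} go back to Magnus \cite{Mag39}, and their entries are the derivatives of Fox \cite{Fox53}. It is also known that the Burau representation arises by linearizing the braid action on a space of representations of $F$; see Long \cite{Lon89}. What we add is a choice of diagonal for which $\varphi$ acts on the indeterminates by a block triangular substitution, with blocks $J_\varphi(t^k)$, $k\geq1$. These blocks all have positive spectrum as soon as $J_\varphi(t)$ does.

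\subsection{Organization of the article}
Section~\ref{sec:example} shows the mechanism on one braid and is not needed for the proof. Section~\ref{sec:prelim} sets up the orderings and the matrix $J_\varphi$. Section~\ref{sec:proof} proves the three theorems, and Section~\ref{sec:final} comments on the hypothesis.

\section{A motivating example}\label{sec:example}

The braid $\sigma_1^2\in B_2$ acts by $\varphi(x_1)=x_1x_2x_1x_2^{-1}x_1^{-1}$ and $\varphi(x_2)=x_1x_2x_1^{-1}$. Represent the generators by
\[
x_i\longmapsto
\begin{pmatrix}1&a_i&c_i\\0&1&b_i\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&t^{-1}&0\\0&0&t^{-2}\end{pmatrix},
\]
where $a_i,b_i,c_i$ are commuting indeterminates. The matrix of $\varphi(x_i)$ has the same form, with certain polynomials $\Phi(a_i),\Phi(b_i),\Phi(c_i)$ in place of $a_i,b_i,c_i$. Multiplying out gives
\[
\Phi(a_1-a_2)=t^2(a_1-a_2),\qquad \Phi(a_2)=a_2+(1-t)(a_1-a_2).
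\]
This is the unreduced Burau matrix in triangular form, with eigenvalues $t^2$ and $1$. The $b_i$ obey the same formulas. The $c_i$ obey them with $t$ replaced by $t^2$, up to terms in the $a_i$ and $b_i$. For instance,
\[
\Phi(c_2)=c_2+(1-t^2)(c_1-c_2)+ta_1(b_2-b_1)+t^2(a_1-a_2)b_1.
\]
Thus $\Phi$ sends each member of the list $a_1-a_2,\,a_2,\,b_1-b_2,\,b_2,\,c_1-c_2,\,c_2$ to a positive multiple of itself plus a polynomial in the preceding members. Such a substitution preserves a lexicographic ordering of polynomials, and hence an ordering of the matrices. The only defect is that this representation is not faithful. We remove the defect by taking infinite matrices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ordered rings and Puiseux series}
An \emph{ordering} of a commutative ring is a set of nonzero elements, called positive, that is closed under sums and products and contains exactly one of $\pm f$ for each $f\neq0$. In the field $\E=\bigcup_{m\geq1}\R((t^{1/m}))$, a nonzero series is positive when its term of lowest degree has positive coefficient. By the binomial series every such element is a square, so this is the only ordering of $\E$. Note that $t>0$.

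\begin{lem}\label{lem:powers}
If a matrix $J(t)$ over $\Z[t^{\pm1}]$ has positive spectrum, then so does $J(t^k)$ for every integer $k\geq1$.
\end{lem}

\begin{proof}
The map $\sum c_at^a\mapsto\sum c_at^{ka}$ is a field automorphism of $\E$ that preserves signs. Apply it to the factorization of the characteristic polynomial.
\end{proof}

\begin{lem}\label{lem:substitution}
Let $\Phi$ be an $\E$-algebra endomorphism of the polynomial ring $S=\E[y_1,y_2,\dots]$. Suppose that for each $k$ there is a positive $\lambda_k\in\E$ with
\[
\Phi(y_k)-\lambda_ky_k\in\E[y_1,\dots,y_{k-1}].
\]
Then $S$ has an ordering, extending that of $\E$, in which $\Phi(f)$ has the same sign as $f$ for every $f\in S$.
\end{lem}

\begin{proof}
Put $S_0=\E$ and $S_k=S_{k-1}[y_k]$, so that $\Phi(S_k)\subset S_k$. Order $S_k$ inductively, by giving a polynomial in $y_k$ the sign of its leading coefficient in $S_{k-1}$. Each ordering extends the previous one, so together they order $S$. The map $\Phi$ is the identity on $S_0$. Suppose that it preserves signs on $S_{k-1}$. If $f\in S_k$ has leading term $ay_k^e$, then $\Phi(f)$ has leading term $\lambda_k^e\Phi(a)y_k^e$, which has the same sign.
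\end{proof}

\subsection{Triangular matrices and their ordering}
Let $S$ be a commutative $\E$-algebra. Let $U(S)$ be the group of upper triangular matrices over $S$, with rows and columns indexed by $0,1,2,\dots$, whose diagonal entries are positive elements of $\E$. Each entry of a product or an inverse is computed inside a finite upper left corner.

A \emph{position} is a pair of integers $(p,q)$ with $0\leq p\leq q$. We list the positions column by column, reading each column upward from the diagonal:
\[
(0,0),\quad(1,1),\ (0,1),\quad(2,2),\ (1,2),\ (0,2),\quad\dots
\]
This list has the following property:
\begin{equation}\label{eq:earlier}
\text{if } p\leq p'\leq q'\leq q, \text{ then } (p',q') \text{ is equal to or earlier than } (p,q).
\end{equation}
The next lemma is a form of \cite[Lemma 2]{Vin49}.

\begin{lem}\label{lem:matrices}
Suppose that $S$ has an ordering extending that of $\E$. For distinct $M,M'\in U(S)$, write $M\prec M'$ if the first nonzero entry of $M'-M$ is positive. Then $\prec$ is a bi-order on $U(S)$.
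\end{lem}

\begin{proof}
The triangular matrices whose first nonzero entry is positive are closed under addition, and they include exactly one of $\pm C$ for each triangular $C\neq0$. So $\prec$ is a strict total order. Let $C=M'-M$ and $L,R\in U(S)$. If $C$ vanishes at all positions earlier than $(p,q)$, then \eqref{eq:earlier} gives
\[
(LCR)_{pq}=\sum_{p\leq p'\leq q'\leq q}L_{pp'}C_{p'q'}R_{q'q}=L_{pp}C_{pq}R_{qq}.
\]
Hence the first nonzero entries of $C$ and of $LCR=LM'R-LMR$ have the same position and the same sign.
\end{proof}

\subsection{Braids and the Burau representation}\label{sec:Burau}
Fix a homomorphism $\mu\colon F\to\Z$ and indeterminates $\xi_1,\dots,\xi_n$. The representation of $F$ given by
\begin{equation}\label{eq:affine}
x_i\longmapsto\begin{pmatrix}t^{\mu(x_i)}&\xi_i\\0&1\end{pmatrix}
\qquad\text{has the form}\qquad
g\longmapsto\begin{pmatrix}t^{\mu(g)}&d(g)\\0&1\end{pmatrix},
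\end{equation}
where $d(g)=\sum_jd_j(g;t)\,\xi_j$ with $d_j(g;t)\in\Z[t^{\pm1}]$, and $d(gh)=d(g)+t^{\mu(g)}d(h)$. For $\varphi\in\Aut(F)$ with $\mu\circ\varphi=\mu$, we define $J_\varphi(t)$ to be the matrix of the $\Z[t^{\pm1}]$-linear map $\xi_i\mapsto d(\varphi(x_i))$. Its $(j,i)$ entry is $d_j(\varphi(x_i);t)$. The functions $g\mapsto d(\varphi(g))$ and $g\mapsto J_\varphi d(g)$ obey the same product rule and agree on the generators, so they are equal. Consequently $J_{\varphi\circ\psi}=J_\varphi J_\psi$.

In the Artin action, the generator $\sigma_i\in B_n$ acts by
\begin{equation}\label{eq:Artin}
x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,\qquad x_j\mapsto x_j\quad(j\neq i,i+1).
\end{equation}
This action preserves the exponent sum, given by $\mu(x_1)=\dots=\mu(x_n)=1$. For this $\mu$, the map $J_{\sigma_i}$ sends $\xi_i$ to $(1-t)\xi_i+t\xi_{i+1}$, sends $\xi_{i+1}$ to $\xi_i$, and fixes the other $\xi_j$. On the vectors $w_j=\xi_j-\xi_{j+1}$, $1\leq j<n$, it therefore acts by
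\[
w_{i-1}\mapsto w_{i-1}+tw_i,\qquad w_i\mapsto-tw_i,\qquad w_{i+1}\mapsto w_i+w_{i+1},
\]
and it fixes the other $w_j$. These images are the columns of the reduced Burau matrix $\rho(\sigma_i)$, with the conventions of \cite[Section 4.3]{JL25}. The action on the rank one quotient by the span of the $w_j$ is trivial. Hence, for every $\beta\in B_n$,
\begin{equation}\label{eq:reduced}
\det(\lambda I-J_\beta(t))=(\lambda-1)\det(\lambda I-\rho(\beta)).
\end{equation}

\section{Order-preserving braids via triangular matrices}\label{sec:proof}

\subsection{The generic triangular representation}
Fix any homomorphism $\mu\colon F\to\Z$. Place $n$ variables $\xi_1^{pq},\dots,\xi_n^{pq}$ at each position $(p,q)$ with $p<q$, and let $S$ be the commutative polynomial ring over $\E$ in all of them. Let $N_i$ be the strictly upper triangular matrix with entries $\xi_i^{pq}$, and let $D=\diag(1,t^{-1},t^{-2},\dots)$. Define a homomorphism
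\[
r\colon F\to U(S),\qquad r(x_i)=(I+N_i)D^{\mu(x_i)}.
\]
The diagonal of $r(g)$ is $D^{\mu(g)}$, so we can write
\[
r(g)=(I+N(g))D^{\mu(g)}
\]
with $N(g)$ strictly upper triangular. For $p<q$, the submatrix of $r(x_i)$ in rows and columns $p,q$ is
\begin{equation}\label{eq:block}
t^{-q\mu(x_i)}\begin{pmatrix}t^{(q-p)\mu(x_i)}&\xi_i^{pq}\\0&1\end{pmatrix}.
\end{equation}
Up to the scalar, this is the matrix of $x_i$ in \eqref{eq:affine}, with $t^{q-p}$ in place of $t$.

\begin{lem}\label{lem:faithful}
The homomorphism $r$ is injective.
\end{lem}

\begin{proof}
Write $g\neq1$ as $x_{i_1}^{e_1}\cdots x_{i_m}^{e_m}$ with $m\geq1$, $e_k\neq0$ and $i_k\neq i_{k+1}$. Set $\xi_{i_k}^{k-1,k}=1$ for $1\leq k\leq m$, and set all other variables to $0$. For fixed $i$, the pairs $\{k-1,k\}$ with $i_k=i$ are disjoint. So $r(x_i)$ becomes a block diagonal matrix $X_i$, with $2\times2$ blocks on these pairs and $1\times1$ blocks elsewhere. In particular, every integer power of $X_i$ vanishes above the first superdiagonal. Therefore
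\[
\bigl(X_{i_1}^{e_1}\cdots X_{i_m}^{e_m}\bigr)_{0m}=\prod_{k=1}^m\bigl(X_{i_k}^{e_k}\bigr)_{k-1,k}.
\]
By \eqref{eq:block}, the $k$th factor is a power of $t$ times the upper right entry of $\left(\begin{smallmatrix}s&1\\0&1\end{smallmatrix}\right)^{e}$, where $s=t^{\mu(x_{i_k})}$ and $e=e_k$. That entry is $1+s+\dots+s^{e-1}$ if $e>0$, and $-(s^{-1}+\dots+s^{e})$ if $e<0$. It is nonzero because $s>0$. Hence $r(g)_{0m}\neq0$, and $r(g)\neq I$.
\end{proof}

\begin{lem}\label{lem:entries}
For $g\in F$ and $p<q$,
\[
N(g)_{pq}=\sum_{j=1}^nd_j(g;t^{q-p})\,\xi_j^{pq}+f,
\]
where $f$ is a polynomial in the variables at positions earlier than $(p,q)$.
\end{lem}

\begin{proof}
The matrix $I+N(g)$ is a product of factors $D^{\pm1}$, $I+N_i$ and $(I+N_i)^{-1}=I-N_i+N_i^2-\cdots$, the last sum being finite in each entry. So $N(g)_{pq}$ is an $\E$-linear combination of monomials
\[
\xi_{j_1}^{p_0p_1}\xi_{j_2}^{p_1p_2}\cdots\xi_{j_\ell}^{p_{\ell-1}p_\ell},\qquad p=p_0<p_1<\dots<p_\ell=q.
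\]
By \eqref{eq:earlier}, the monomials with $\ell\geq2$ involve only earlier positions. The remaining monomials are the $\xi_j^{pq}$.

To find their coefficients, set the variables at all positions other than $(p,q)$ to $0$. Each $r(x_i)$ becomes the direct sum of \eqref{eq:block} and a diagonal matrix on the remaining indices. By \eqref{eq:affine}, the entry $r(g)_{pq}$ becomes $t^{-q\mu(g)}\sum_jd_j(g;t^{q-p})\xi_j^{pq}$. Since $N(g)_{pq}=t^{q\mu(g)}r(g)_{pq}$, the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Define an $\E$-algebra endomorphism $\Phi$ of $S$ by
\[
\Phi(\xi_i^{pq})=N(\varphi(x_i))_{pq}.
\]
Applied entrywise, $\Phi$ is an endomorphism of the group $U(S)$. Since $\mu\circ\varphi=\mu$, we have $\Phi(r(x_i))=(I+N(\varphi(x_i)))D^{\mu(x_i)}=r(\varphi(x_i))$. Hence
\begin{equation}\label{eq:equivariant}
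\Phi(r(g))=r(\varphi(g))\qquad\text{for all }g\in F.
\end{equation}

By Lemma~\ref{lem:entries}, on the $\E$-span of $\xi_1^{pq},\dots,\xi_n^{pq}$ the map $\Phi$ agrees with the linear map $J_\varphi(t^{q-p})$, up to polynomials in the variables at earlier positions. By Lemma~\ref{lem:powers}, this linear map has positive spectrum. So the span has a basis in which the linear map is upper triangular with positive diagonal entries. Take these bases as new variables, and list them position by position as $y_1,y_2,\dots$. Then $S=\E[y_1,y_2,\dots]$, and
\[
\Phi(y_k)-\lambda_ky_k\in\E[y_1,\dots,y_{k-1}]
\]
for some positive $\lambda_k\in\E$. Lemma~\ref{lem:substitution} gives an ordering of $S$ in which $\Phi$ preserves signs.

For distinct $g,h\in F$, declare $g\prec h$ if the first nonzero entry of $r(h)-r(g)$ is positive. By Lemmas~\ref{lem:matrices} and~\ref{lem:faithful}, this is a bi-order on $F$. By \eqref{eq:equivariant},
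\[
r(\varphi(h))-r(\varphi(g))=\Phi\bigl(r(h)-r(g)\bigr),
\]
and each entry of this matrix has the same sign as the corresponding entry of $r(h)-r(g)$. Thus $g\prec h$ implies $\varphi(g)\prec\varphi(h)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:JL} and~\ref{thm:PR}]
For Theorem~\ref{thm:JL}, let $\mu$ be the exponent sum. If $\rho(\beta)$ has positive spectrum, then so does $J_\beta(t)$ by \eqref{eq:reduced}, and Theorem~\ref{thm:general} applies. For Theorem~\ref{thm:PR}, let $\mu=0$. Then $d$ is the abelianization map, so $J_\varphi$ is the matrix of $\varphi$ on $H_1(F;\Z)$, and Theorem~\ref{thm:general} applies again.
\end{proof}

\section{Final remarks}\label{sec:final}

The proof shows why the permutation of a braid causes no difficulty. The permutation matrix is $J_\beta(1)$, whereas the block at position $(p,q)$ is $J_\beta(t^{q-p})$. There are no variables on the diagonal, so the exponent $q-p=0$ never occurs.

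Puiseux series enter only through Lemma~\ref{lem:powers}. The rest of the argument works over any ordered field that contains an element $s>0$ for which all the matrices $J_\varphi(s^k)$, $k\geq1$, have positive spectrum in that field.

Johnson and Le also remark that their method extends to bi-orderable surface groups. Our definition of $r$ uses the freeness of $F$, and we make no claim about that case.

\end{document}
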